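# The least number of identities defining a congruence modular variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least number of identities needed to define an arbitrary finitely based congruence modular variety. It is the larger of two numbers: the number of generators of an explicitly presented module, and 1 or 2 according as the variety can or cannot be defined by absorption laws. We also characterize the one-based varieties among all Taylor varieties. They always have a cube term, and the locally finite ones have a Mal'cev term. Consequently, one-basedness is decidable for finite algebras with a semilattice operation, although finite basedness is not.

## 1. Introduction

McCune, Padmanabhan and Veroff [13] open their note on a single law for lattices with a general problem, going back to Tarski [21]: given a finitely based variety $V$, determine the least number $\mu(V)$ of identities that define it. The variety is *one-based* if $\mu(V)=1$.

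An *absorption law* is an identity $a\approx x$ with $x$ a variable. Call $V$ *absorptive* if it can be defined by absorption laws.

### Previous results

- Higman and Neumann [6] proved that finitely based varieties of groups, with division as the operation, are one-based. Tarski and Green determined $\mu$ for varieties of groups and rings, where it depends on the signature; see McNulty [16].
- McKenzie [14] proved that the variety of all lattices is one-based and that no other nontrivial lattice variety is. The law in [13] has length 29. Semilattices are not one-based (Potts [20]).
- Padmanabhan and Quackenbush [19] used Mal'cev conditions to obtain small bases. In particular, finitely based varieties with distributive and permutable congruences are one-based. Padmanabhan [18] proved the same for finitely based absorptive varieties with a majority term.
- Malbos and Mimram [11] and Ikebuchi [8] gave homological lower bounds for the number of axioms.

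These are exact answers for particular families, sufficient conditions, and one-sided bounds. We give an exact formula for all congruence modular varieties. These include all varieties of groups, rings, modules, quasigroups and lattices, with arbitrary additional operations.

### New results

Put $\varepsilon(V)=1$ if $V$ is absorptive, and $\varepsilon(V)=2$ otherwise.

Let $\Lambda$ be the free associative unital ring with generators $f_1,\dots,f_k$ for each $k$-ary operation symbol $f$. The *relation module* $N(V)$ is the left $\Lambda$-module with a generator $[p,q]$ for each identity $p\approx q$ of $V$, subject to

- **(N1)** $[p,q]+[q,r]=[p,r]$;
- **(N2)** $[f(p_1,\dots,p_k),f(q_1,\dots,q_k)]=\sum_i f_i[p_i,q_i]$;
- **(N3)** $[p\theta,q\theta]=[p,q]$ for every substitution $\theta$.

We call $[p,q]$ the *class* of the identity. Let $\rho(V)$ be the least number of generators of $N(V)$. By Birkhoff's completeness theorem the classes of any basis generate $N(V)$, so $\mu(V)\ge\rho(V)$.

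**Theorem A.** *Every finitely based congruence modular variety satisfies*
$$\mu(V)=\max\{\rho(V),\varepsilon(V)\}.$$

The module is often easy to calculate (§6). It vanishes for congruence distributive varieties, so for these $\mu=\varepsilon\le 2$. This case already contains the one-basis theorems quoted from [18, 19].

For single laws we can drop modularity. A *Taylor variety* is one satisfying some nontrivial idempotent Mal'cev condition. Cube terms are defined in §2.

**Theorem B.** *Let $V$ be an absorptive Taylor variety.*

1. *$V$ has a cube term. In particular, it is congruence modular.*
2. *If $V$ is locally finite, it has a Mal'cev term.*

**Theorem C.** *A Taylor variety is one-based if and only if it is finitely based, it is absorptive, and its relation module is cyclic. For locally finite Taylor varieties, "it is absorptive" can be replaced by "it has a Mal'cev term".*

**Corollary D.** *Let $V$ be generated by a finite algebra $A$ of finite signature.*

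1. *If $V$ is congruence meet-semidistributive, for example if $A$ has a semilattice operation, then $V$ is one-based if and only if $A$ has a Mal'cev term.*
2. *If $V$ is congruence distributive and has no Mal'cev term, then $\mu(V)=2$.*
3. *If $V$ is congruence modular and finitely based, then $\mu(V)$ can be computed from the tables of $A$.*

The condition in (1) is decidable. In contrast, finite basedness is undecidable for finite algebras with a semilattice operation (McKenzie [15], Willard [23]).

To my knowledge, Theorems A–C are new. They concern the number of identities. They do not settle the question in [13] of whether length 29 is optimal.

## 2. Preliminaries

The trivial variety is defined by $y\approx x$, and all the results hold for it. From now on $V$ is nontrivial. For a term $t$, let $\delta_t$ be the unary term obtained by replacing every variable with $x$.

A *Taylor term* is a term $t(x_1,\dots,x_n)$ such that $V$ satisfies $\delta_t\approx x$ and, for each $i$, an identity $t(\bar u)\approx t(\bar v)$ with $\bar u,\bar v\in\{x,y\}^n$, $u_i=x$ and $v_i=y$. A variety is Taylor exactly when it has a Taylor term [22]. Congruence modular varieties are Taylor, as are locally finite congruence meet-semidistributive varieties [7, Chapter 9].

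A *cube term* is a term $t(x_1,\dots,x_n)$, $n\ge1$, such that for each $i$ there is $\bar u\in\{x,y\}^n$ with $u_i=y$ and $V\models t(\bar u)\approx x$. A *Mal'cev term* satisfies $m(x,y,y)\approx x\approx m(y,y,x)$.

We use two published results.

**Directed Gumm terms** [9, Theorem 1.1]. $V$ is congruence modular if and only if it has ternary terms $g_1,\dots,g_n,d$ satisfying
$$g_i(x,y,x)\approx x,\qquad g_1(x,x,y)\approx x,\qquad d(y,y,x)\approx x, \tag{G1}$$
$$g_i(x,z,z)\approx g_{i+1}(x,x,z)\quad(i<n),\qquad g_n(x,z,z)\approx d(x,z,z). \tag{G2}$$
It is congruence distributive if and only if one can take $d(x,y,z)=z$.

**Edge terms** [2]. A variety with a cube term has an *edge term*. This is a term $t$ satisfying
$$t(y,y,x,x,\dots,x)\approx x\approx t(y,x,y,x,\dots,x),$$
and also $t(x,\dots,x,y,x,\dots,x)\approx x$ whenever the single $y$ is in position 4 or later.

**Lemma 2.1.**

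1. *A Taylor variety satisfies $\mu(V)\ge\varepsilon(V)$.*
2. *A variety with a Mal'cev term is absorptive.*
3. *A variety with a cube term has directed Gumm terms for which the two sides of each identity in (G2) are the same term.*

*Proof.* (1) A Taylor term $t$ is not a variable. A derivation of $x\approx\delta_t$ must therefore rewrite the term $x$, which requires an axiom with a variable as one side. So every basis contains an absorption law.

(2) Modulo the Mal'cev identities, $p\approx q$ is equivalent to $m(p,q,x)\approx x$, where $x$ is a new variable.

(3) Take an edge term $t$ of arity $n+3$ with $n\ge1$, adding a dummy variable if necessary. The required terms are
$$g_i(x,y,z)=t(z,x,z,\underbrace{z,\dots,z}_{i-1},y,\underbrace{x,\dots,x}_{n-i}),\qquad d(x,y,z)=t(y,x,z,\dots,z).\qquad\square$$

## 3. Absorptive varieties: proof of Theorem B

Throughout this section $V$ is absorptive, and $E$ is its free algebra on $x,y$.

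### 3.1 Common expansions

An *elementary expansion* of a term replaces one occurrence of a subterm $u$ by $a(u,\bar v)$. Here $a(x,\bar z)\approx x$ is a law of $V$, and $\bar v$ is any tuple of terms. An *expansion* is the result of finitely many such steps.

**Lemma 3.1.** *If $V\models p\approx q$, then $p$ and $q$ have a common expansion.*

*Proof.* Equality in $V$ is the equivalence relation generated by elementary expansions, so it suffices to prove that expansion is confluent. Define $\Rightarrow$ inductively:

1. $v\Rightarrow v$ for each variable $v$;
2. if $p_i\Rightarrow q_i$ for all $i$, then $f(\bar p)\Rightarrow f(\bar q)$;
3. if $p\Rightarrow q$, then $p\Rightarrow a(q,\bar v)$, for $a,\bar v$ as above.

This relation is reflexive, and its transitive closure is expansion. We show that $p\Rightarrow q$ and $p\Rightarrow q'$ imply $q\Rightarrow r$ and $q'\Rightarrow r$ for some $r$, by induction on the total size of the two derivations.

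If neither derivation ends with rule 3, then $p$ is a variable or we argue in each argument separately. Otherwise, say $q=a(q_0,\bar v)$ with $p\Rightarrow q_0$. By induction, $q_0\Rightarrow r_0$ and $q'\Rightarrow r_0$ for some $r_0$. Then $r=a(r_0,\bar v)$ works. $\square$

If $p,q$ involve only $x$, or only $x,y$, we may assume the same of all terms in the expansions, by substituting $x$ for the other variables.

For a term $t(x,y)$ and nonempty $X,Y\subseteq E$, let $t[X,Y]$ be the set of values obtained by replacing each occurrence of $x$, independently, by an element of $X$, and each occurrence of $y$ by an element of $Y$. Then
$$t[X,Y]\subseteq t'[X,Y]\quad\text{whenever $t'$ is an expansion of $t$.} \tag{3.1}$$
Indeed, in $a(u,\bar v)$ we can treat every copy of $u$ as $u$ was treated, and treat all copies of each $v_j$ alike.

### 3.2 A cube term

The small sets below are inspired by the cube term blockers of [10, 12], which apply to idempotent varieties.

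Let $F$ be the free algebra of $V$ on $x$. For $s\in F$, let $E_s$ be the fibre over $s$ of the homomorphism $E\to F$ sending both generators to $x$.

A *colouring* of a term $T(x)$ replaces some of the occurrences of $x$ by $y$. For $D\subseteq E_s$, call $T$ *$D$-full* if

- some colouring of $T$ has value in $D$, and
- each occurrence of $x$ in $T$ is coloured $y$ in some colouring with value in $D$.

Call $D$ *large* if some term is $D$-full, and *small* otherwise. We record four facts.

**(a)** Expansion preserves $D$-fullness. Given a colouring of $T$, colour every copy of $u$ in $a(u,\bar v)$ as before, and colour all occurrences of $x$ in the copies of $\bar v$ with $y$. The value is unchanged.

**(b)** Every small subset of $E_s$ lies in a maximal one. This follows from Zorn's lemma, because largeness is witnessed by a finite subset.

**(c)** The set $\{s(y)\}\subseteq E_s$ is large: take any term for $s$ and colour everything $y$.

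**(d)** If $\{x\}$ is large, then $V$ has a cube term. Take an $\{x\}$-full term and replace its occurrences of $x$ by distinct variables.

**Lemma 3.2.** *Let $s=f(s_1,\dots,s_k)$ in $F$, and let $D\subseteq E_s$ be small. Suppose that*
$$Z=\{\bar e\in E_{s_1}\times\dots\times E_{s_k}: f(\bar e)\in D\}$$
*is nonempty. Then $k\ge1$, and some coordinate projection $Z_i$ of $Z$ is small.*

*Proof.* If $k=0$, the term $f$ is $D$-full, which is impossible.

Suppose every $Z_i$ is large, with witness $T_i$. Choose a finite nonempty $Z'\subseteq Z$ such that each $T_i$ is $Z'_i$-full. Every element of $Z'_i$ is the value of a colouring of some term that equals $T_i$ in $V$. By Lemma 3.1, (3.1) and (a), we may therefore expand $T_i$ so that every element of $Z'_i$ is the value of a colouring of $T_i$ itself.

Now $f(T_1,\dots,T_k)$ has a colouring with value in $D$. Consider an occurrence of $x$ in some $T_i$. It is coloured $y$ in a colouring of $T_i$ with value $e_i\in Z'_i$. Extend $e_i$ to a tuple $\bar e\in Z'$, and colour each other $T_j$ so that it has value $e_j$. This shows that $f(T_1,\dots,T_k)$ is $D$-full, a contradiction. $\square$

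*Proof of Theorem B(1).* Let $S_s$ be the set of nonempty maximal small subsets of $E_s$. Call its members *states*. For each $f$, each $\bar s$ and each $D\in S_{f(\bar s)}$ with $Z\ne\emptyset$, use Lemma 3.2 and (b) to choose an index $i$ and a state $D'\in S_{s_i}$ containing $Z_i$.

Define an algebra on $B=\{(s,\Phi):s\in F,\ \Phi\subseteq S_s\}$ by
$$f\big((s_1,\Phi_1),\dots,(s_k,\Phi_k)\big)=\big(f(\bar s),\ \{D\in S_{f(\bar s)}: Z\neq\emptyset\text{ and }D'\in\Phi_i\}\big),$$
where $Z,i,D'$ are those belonging to $f,\bar s,D$.

Evaluate a term $t$ at elements $(s_v,\Phi_v)$, with result $(s,\Phi)$. A state $D\in S_s$ determines a path down the tree of $t$. At each node we move to the chosen argument and the chosen state, stopping if $Z$ is empty. The path depends only on $t$, $D$ and the $s_v$. Induction on $t$ gives:

- **(P1)** If the path reaches a variable $v$ in state $D'$, then $D\in\Phi$ if and only if $D'\in\Phi_v$.
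- **(P2)** If $e_v\in E_{s_v}$ for all $v$ and $t(\bar e)\in D$, then the path reaches a variable $v$ in a state containing $e_v$.

We claim that $B\in V$. Let $a(x,\bar z)\approx x$ be a law of $V$, evaluate $a$ in $B$, and let $D\in S_{s_x}$. For $e\in D$, apply (P2) with $e_x=e$ and $e_z=s_z(y)$ for every other variable $z$. By (c), no state contains $e_z$. So the path reaches $x$, in a state $D'$ containing $e$.

The path does not depend on $e$. Hence $D\subseteq D'$, and $D=D'$ by maximality. By (P1), the law holds in $B$. Since $V$ is absorptive, $B\in V$.

Suppose $V$ has no cube term. By (b) and (d), there is a state $D\in S_x$. Evaluate a Taylor term $t(x_1,\dots,x_n)$ at elements $(x,\Phi_j)$. Since $t(e,\dots,e)=e$ for all $e\in D$, (P2) and maximality show that the path from $D$ reaches some $x_i$ in state $D$.

Thus $D$ belongs to the second coordinate of the value exactly when $D\in\Phi_i$. The $i$-th Taylor identity then fails at the elements $(x,\{D\})$ and $(x,\emptyset)$, a contradiction.

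So $V$ has a cube term, and it is congruence modular by Lemma 2.1(3). $\square$

### 3.3 The locally finite case

Suppose that $V$ is locally finite, Taylor, and has no Mal'cev term. We construct an infinite finitely generated member of $V$. Step 1 is related to arguments in [4, 5]. Step 2 is modelled on Dedekind–MacNeille cuts and on Czédli's factor lattices by tolerances [3].

**Step 1: an ordered algebra.** Let $\le$ be the subalgebra of $E^2$ generated by $(x,x)$, $(x,y)$ and $(y,y)$. It is reflexive, and consists of the pairs $(m(x,x,y),m(x,y,y))$ for ternary terms $m$. Since there is no Mal'cev term, $y\not\le x$.

This relation is transitive. Let $m,m'$ witness $e\le e'$ and $e'\le e''$. The terms $m(x,y,y)$ and $m'(x,x,y)$ have a common expansion $w$. By (3.1),
$$e\in w[\{x\},\{x,y\}],\qquad e''\in w[\{x,y\},\{y\}].$$
At every occurrence of a variable in $w$, the entry used for $e$ is $\le$ the entry used for $e''$. Hence $e\le e''$.

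Factoring $E$ by ${\le}\cap{\ge}$ gives a finite algebra $A\in V$ with a compatible partial order other than equality. Choose a covering pair in $A$ and call it $0<1$.

The cube term given by part (1) is idempotent, so it restricts to a nonconstant monotone Boolean function on $\{0,1\}$. The cube identities show that this function is not a conjunction of variables. It therefore has two distinct minimal true sets $I,J$ of coordinates. Put $1$ on $I\cap J$, put $u$ on $I\setminus J$, put $v$ on $J\setminus I$, and put $0$ elsewhere. The result is $u\vee v$. With the dual argument, we obtain terms $t_\vee,t_\wedge$ such that
$$t_\vee(u,v,0,1)=u\vee v,\qquad t_\wedge(u,v,0,1)=u\wedge v\qquad(u,v\in\{0,1\}).$$

**Step 2: an algebra built from a lattice.** Let $L$ be a complete lattice, with bounds $\bot,\top$, that has an infinite three-generated sublattice. A completion of the free lattice on three generators will do.

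Let $P$ consist of the pairs $(\varphi,\psi)$ of maps $A\to L$ such that $\varphi$ takes the value $\top$, $\psi$ takes the value $\bot$, and
$$\varphi(e)\le\psi(e')\quad\text{whenever }e\not\le e'. \tag{3.2}$$
Order $P$ by putting $(\varphi,\psi)\sqsubseteq(\varphi',\psi')$ if $\varphi\le\varphi'$ and $\psi\ge\psi'$ pointwise. Chains have upper bounds, so every element lies below a maximal one. Let $B$ be the set of maximal elements.

For an operation symbol $f$ and elements $b_i=(\varphi_i,\psi_i)\in B$, put
$$\varphi(e)=\bigvee_{f(\bar e)=e}\ \bigwedge_i\varphi_i(e_i),\qquad \psi(e)=\bigwedge_{f(\bar e)=e}\ \bigvee_i\psi_i(e_i).$$
This pair lies in $P$. The values $\top$ and $\bot$ are attained, and (3.2) holds because $f(\bar e)\not\le f(\bar e')$ implies $e_i\not\le e'_i$ for some $i$. Define $f(\bar b)$ to be any maximal element above this pair.

By induction on terms, if $t(\bar b)=(\varphi,\psi)$ in $B$, then for every tuple $\bar e$ in $A$,
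$$\varphi(t(\bar e))\ge\bigwedge_i\varphi_i(e_i),\qquad \psi(t(\bar e))\le\bigvee_i\psi_i(e_i). \tag{3.3}$$

Apply this to a law $a(x_1,\dots,x_k)\approx x_1$ of $V$, with $e_1$ arbitrary. For $i>1$, choose $e_i$ with $\varphi_i(e_i)=\top$ in the first inequality, and with $\psi_i(e_i)=\bot$ in the second. We get $a(\bar b)\sqsupseteq b_1$, so $a(\bar b)=b_1$ by maximality. Hence $B\in V$.

**Step 3: $B$ is not locally finite.** Say that $(\varphi,\psi)\in B$ *represents* $l\in L$ if
$$\varphi(0)=\top,\qquad\psi(1)=\bot,\qquad\varphi(1)\ge l\ge\psi(0).$$
By (3.2), this forces $l=\varphi(1)$. So an element represents at most one $l$.

Every $l$ is represented. Put $\varphi(0)=\top$, $\psi(1)=\bot$ and $\varphi(1)=\psi(0)=l$, and let $\varphi=\bot$ and $\psi=\top$ outside $\{0,1\}$. Then pass to a maximal pair above this one.

Fix representatives $b_\bot,b_\top$ of $\bot,\top$. The first has $\varphi(0)=\top$ and $\psi(0)=\bot$. The second has $\varphi(1)=\top$ and $\psi(1)=\bot$.

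Let $b=(\varphi,\psi)$ and $b'=(\varphi',\psi')$ represent $l$ and $l'$, and put $(\varphi'',\psi'')=t_\vee(b,b',b_\bot,b_\top)$. By (3.3), for $u,v\in\{0,1\}$,
$$\varphi''(u\vee v)\ge\varphi(u)\wedge\varphi'(v),\qquad\psi''(u\vee v)\le\psi(u)\vee\psi'(v).$$
The four choices of $(u,v)$ show that $(\varphi'',\psi'')$ represents $l\vee l'$. Dually, $t_\wedge(b,b',b_\bot,b_\top)$ represents $l\wedge l'$.

Thus $b_\bot$, $b_\top$ and representatives of the three lattice generators generate an infinite subalgebra of $B$. This contradiction proves Theorem B(2). $\square$

## 4. The relation module

As in Fox's free differential calculus, define $\partial_vt\in\Lambda$ for a variable $v$ and a term $t$ by
$$\partial_vv=1,\qquad\partial_vw=0\ \text{ for other variables }w,\qquad\partial_vf(\bar t)=\sum_if_i\,\partial_vt_i.$$
Suppose $\theta,\theta'$ are substitutions with $V\models v\theta\approx v\theta'$ for all $v$. Induction using (N2) gives
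$$[t\theta,t\theta']=\sum_v(\partial_vt)[v\theta,v\theta']. \tag{4.1}$$

Let $R=R(V)$ be the quotient of $\Lambda$ by the relations $\partial_vp=\partial_vq$, for all variables $v$ and all identities $p\approx q$ of $V$.

By (N1) and (N2), the set of classes contains $0$ and is closed under negation and under multiplication by each $f_i$. So the classes generate $N(V)$ additively. By (N1) and (N3), $[p\theta,p\theta']=[q\theta,q\theta']$ for every identity $p\approx q$ of $V$. Taking $\theta,\theta'$ to differ at one variable and using (4.1), we see that $N(V)$ is an $R$-module.

Now suppose $V$ has directed Gumm terms, and write $\partial_j$ for the derivative in the $j$-th variable. In $R$, (G1) gives $\partial_2g_i=0$ and $\partial_1g_1=1$. Then (G2) gives $\partial_1g_i=\partial_1d=1$ for all $i$. Using $d(y,y,x)\approx x$, we obtain
$$\partial_1d=1,\qquad\partial_2d=-1,\qquad\partial_3d=1. \tag{4.2}$$
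If $V$ is congruence distributive, we can take $d=z$. Then $1=\partial_1d=0$, so $R=0$ and $\rho(V)=0$.

**Lemma 4.1.** *If $V$ is congruence modular, every element of $N(V)$ is the class of a one-variable law $b(x)\approx x$.*

*Proof.* By (4.1) and (4.2),
$$[p,q]+[p',q']=[d(p,z,p'),d(q,z,q')].$$
So every element of $N(V)$ is a class. Put $\kappa=[d(y,y,x),x]$. Then
$$[d(p,q,x),x]=[d(p,q,x),d(q,q,x)]+\kappa=[p,q]+\kappa.$$
The right side ranges over all of $N(V)$. By (N3), we may replace every variable on the left by $x$. $\square$

## 5. Proof of Theorems A and C

Fix a congruence modular variety $V$ and directed Gumm terms for it. The algebras $A$ in this section have the signature of $V$ but are not assumed to lie in $V$.

Call a term $a(x,\bar z)$ *absorbing* if $V\models a\approx x$, and call $\bar z$ its *parameters*. Absorbing terms are composed by substitution for $x$.

An absorbing term $a$ is *rigid* in $A$ if the map $x\mapsto a(x,\bar c)$ is a permutation of $A$ that does not depend on $\bar c$. We say that $a$ *induces* this permutation. It is the term operation $\delta_a$.

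Suppose the left sides of (G1) are rigid in $A$. Then the operations
$$\hat g_i=\delta_{g_i}^{-1}\circ g_i,\qquad \hat d=\delta_d^{-1}\circ d$$
satisfy (G1). Call $A$ *prepared* if, in addition, these operations satisfy (G2). Rigidity of a given term is a first-order property of $A$, and so is being prepared.

We will use the following observation repeatedly. It follows by moving along (G2), starting from $\hat g_1(a,a,c)=a$.

**Chain principle.** *Let $A$ be prepared, let $a,c\in A$, and let $h$ be a function on $A$. If $h(\hat g_i(a,y,c))$ is independent of $y$ for each $i$, then for all $i$ and $y$,*
$$h(a)=h(\hat g_i(a,y,c))=h(\hat d(a,c,c)).$$

The proof has two parts. First, a single law can make any finite set of absorbing terms rigid while also imposing one prescribed relation. Second, once absorbing terms are rigid, the permutations they induce are controlled by $N(V)$.

### 5.1 One law for rigidity and one relation

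For a unary absorbing term $v$, define absorbing terms
$$J_i^v(x,y)=g_i\big(x,y,v(\delta_d(x))\big),\qquad I^v(x,y)=d\big(y,v(\delta_d(y)),x\big).$$

**Lemma 5.1.** *If $A$ is prepared and these terms are rigid in $A$, then $J_i^v$ induces $\delta_{g_i}$, and $I^v$ induces the inverse of $v$.*

*Proof.* Let $a\in A$ and $c=v(\delta_d(a))$. The chain principle, with $h$ the identity map, gives
$$g_i(a,y,c)=\delta_{g_i}(a),\qquad d(a,c,c)=\delta_d(a).$$
The first equation is the first assertion. The second says that the permutation induced by $I^v$ sends $v(\delta_d(a))$ to $\delta_d(a)$. Since $\delta_d$ is onto, this permutation is the inverse of $v$. $\square$

The next proof uses the classical device of obtaining bijections from a product of maps equal to the identity, as in [6].

**Lemma 5.2.** *Let $\mathcal L$ be a finite set of absorbing terms, and let $b$ be a unary absorbing term. There is a law $\lambda(\mathcal L,b)$ of $V$ with the following properties.*

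1. *In every model of this law, all members of $\mathcal L$ are rigid.*
2. *For each $a\in\mathcal L$, there is a unary absorbing term that induces $\delta_a^{-1}$ in every model.*
3. *Every prepared model satisfies $b(x)\approx x$.*

*Proof.* Write $\mathcal L=\{a_1,\dots,a_m\}$ and $r=n+m$. Define, in this order,
$$(c_1,\dots,c_r)=(\delta_{g_1},\dots,\delta_{g_n},\delta_{a_1},\dots,\delta_{a_m}),$$
$$v=b\circ c_r\circ\dots\circ c_1\circ c_1\circ\dots\circ c_r,$$
$$(h_1,\dots,h_r)=(J_1^v,\dots,J_n^v,a_1,\dots,a_m).$$
The law $\lambda(\mathcal L,b)$ is
$$(h_1\circ\dots\circ h_r\circ I^v\circ h_r\circ\dots\circ h_1)(x)\approx x, \tag{5.1}$$
where the $2r+1$ factors have pairwise disjoint sets of parameters. It holds in $V$ because every factor is absorbing.

Consider a model, and give the two copies of each $h_j$ the same parameter values. If a composite $h\circ k\circ h$ is bijective, then so are $h$ and $k$. Working inwards, we see that every factor is bijective for all values of its parameters.

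We can now solve (5.1) for any one factor. The result does not involve that factor's parameters, so the factor is rigid. This proves (1). A cyclic rotation of (5.1) expresses the inverse of any factor as a product of the others, which proves (2).

In a prepared model, Lemma 5.1 shows that $h_j$ induces $c_j$ and that $I^v$ induces $v^{-1}$. Put $U=c_1\cdots c_r$ and $U'=c_r\cdots c_1$. Then (5.1) says $Uv^{-1}U'=\mathrm{id}$, so $v=U'U$. By definition, $v=bU'U$. Hence $b=\mathrm{id}$. $\square$

### 5.2 Rigid algebras and the relation module

**Proposition 5.3.** *Let $A$ be prepared, and suppose every absorbing term is rigid in $A$. If $A$ satisfies a set of identities of $V$ whose classes generate $N(V)$, then $A$ satisfies every absorption law of $V$.*

*Proof.* Let $G$ be the set of permutations of $A$ induced by absorbing terms. It is closed under composition, and under inverses by Lemma 5.1. We must show that this group is trivial. We use the same letter for an element of $G$ and for a unary absorbing term inducing it.

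Since $G$ is a group, $\hat g_i$ and $\hat d$ are given by terms equal in $V$ to $g_i$ and $d$. After replacing the Gumm terms by these, we may assume that (G1) and (G2) hold in both $V$ and $A$.

For an identity $p\approx q$ of $V$ and a new variable $x$, the term $d(p,q,x)$ is absorbing. Let $\chi(p,q)\in G$ be the permutation it induces. By rigidity, $\chi(p,q)$ is determined by the values of $p$ and $q$ under any one assignment in $A$. In particular, $\chi$ is invariant under substitution, and $\chi(p,q)=\mathrm{id}$ if $A\models p\approx q$.

**Claim 1.** *For $\alpha\in G$ and any term $p$, we have $\chi(\alpha p,p)=\alpha$.*

The terms $g_i(\alpha x,y,x)$ are absorbing, hence independent of $y$ in $A$. The chain principle gives $d(\alpha a,a,a)=\alpha a$ for all $a\in A$. The left side is $\chi(\alpha y,y)(a)$. So $\chi(\alpha y,y)=\alpha$, and we substitute $p$ for $y$.

**Claim 2.** *If $p\approx q\approx r$ in $V$, then $\chi(p,r)=\chi(p,q)\chi(q,r)$.*

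We first show that, if $u\approx v\approx r$ in $V$ and $\gamma\in G$, then
$$\chi(\gamma u,r)=\chi\big(\gamma\,\chi(u,v)\,v,\ r\big). \tag{5.2}$$
Fix values for the variables of $u,v,r$, and fix $a\in A$. Put $h(c)=d(\gamma c,r,a)$. With $x,y$ new variables, the term $d(\gamma g_i(u,y,v),r,x)$ is absorbing. So $h(g_i(u,y,v))$ is independent of $y$. The chain principle gives
$$h(u)=h(d(u,v,v))=h\big(\chi(u,v)(v)\big),$$
which proves (5.2).

Now put $\alpha=\chi(p,q)$ and $\beta=\chi(q,r)$. Two applications of (5.2), followed by Claim 1, give
$$\chi(p,r)=\chi(\alpha q,r)=\chi(\alpha\beta r,r)=\alpha\beta.$$

**Claim 3.** *$G$ is abelian.*

For $\alpha,\beta\in G$, consider $\chi\big(d(z,y,\beta y),d(z,y,y)\big)$. Substituting $y$ for $z$ shows that it equals $\chi(\beta y,y)=\beta$. Substituting $\alpha y$ for $z$, and using Claims 1 and 2, shows that it equals $\chi(\alpha\beta y,\alpha y)=\alpha\beta\alpha^{-1}$. This proves the claim.

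Write $G$ additively. Let $W$ be the free monoid on the symbols $f_i$. The group $M=G^W$ of all functions $W\to G$ is a left $\Lambda$-module under
$$(f_i\xi)(w)=\xi(wf_i).$$
For $w\in W$, define a term $C_w$ with one hole. The term $C_1$ is the hole itself. The term $C_{f_iw}$ is $f$ with $C_w$ in position $i$ and distinct new variables in the other positions. For an identity $p\approx q$ of $V$, define $\Psi(p,q)\in M$ by
$$\Psi(p,q)(w)=\chi\big(C_w[p],C_w[q]\big),$$
with the variables of $C_w$ chosen disjoint from those of $p,q$.

The map $\Psi$ respects (N1) by Claim 2, and (N3) by substitution invariance. For (N2), pass from $C_w[f(\bar p)]$ to $C_w[f(\bar q)]$ by changing one argument at a time. The $i$-th step is a substitution instance of $C_{wf_i}[p_i]\approx C_{wf_i}[q_i]$. Hence
$$\Psi\big(f(\bar p),f(\bar q)\big)(w)=\sum_i\Psi(p_i,q_i)(wf_i),$$
as required.

Thus $\Psi$ defines a module homomorphism $N(V)\to M$. It kills the class of every identity of $V$ that holds in $A$. These classes generate $N(V)$, so $\Psi=0$. For each $\alpha\in G$, Claim 1 now gives $\alpha=\Psi(\alpha y,y)(1)=0$. $\square$

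### 5.3 Proof of Theorem A

Let $V$ be finitely based, and put $k=\max\{\rho(V),\varepsilon(V)\}$. By §1 and Lemma 2.1(1), $\mu(V)\ge k$. We construct a basis with $k$ identities.

By Lemma 4.1, there are unary absorbing terms $b_1,\dots,b_k$ whose classes $[b_j,x]$ generate $N(V)$. Proposition 5.3 and the compactness theorem give the following.

> **(∗)** For every finite set $\Gamma$ of absorption laws of $V$, there is a finite set $\mathcal L$ of absorbing terms with this property: if $A$ is prepared, all members of $\mathcal L$ are rigid in $A$, and $A\models b_j\approx x$ for all $j$, then $A\models\Gamma$.

We always include the left sides of (G1) in $\mathcal L$.

**Case 1: $V$ is absorptive.** By Theorem B(1), $V$ has a cube term. We may therefore assume that the Gumm terms were chosen as in Lemma 2.1(3). Then the terms $\delta_{g_i}$ and $\delta_d$ all coincide, and (G2) is trivial. So an algebra is prepared as soon as the left sides of (G1) are rigid in it.

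By compactness, $V$ has a finite basis $\Gamma$ of absorption laws. Take $\mathcal L$ from (∗), and consider the $k$ identities
$$\lambda(\mathcal L,b_1),\qquad b_j\approx x\quad(2\le j\le k).$$
They hold in $V$. By Lemma 5.2, any model of them has all members of $\mathcal L$ rigid, is prepared, and satisfies $b_1\approx x$. By (∗), it lies in $V$.

**Case 2: $V$ is not absorptive.** Here $k\ge2$. Let $\Sigma$ be a finite basis of $V$, in variables $\bar w$ distinct from $x,z$. Let $\Gamma$ consist of (G1) and the laws $d(p,q,x)\approx x$ for $p\approx q$ in $\Sigma$. Take $\mathcal L$ from (∗).

By Lemma 5.2(2), there are terms $\tilde g_i,\tilde d$, equal in $V$ to $g_i,d$, that define $\hat g_i,\hat d$ in every model of $\lambda(\mathcal L,b_1)$. List the following identities of $V$ as $s_j(x,z,\bar w)\approx t_j(x,z,\bar w)$, for $1\le j\le m$:

- the identities (G2) for $\tilde g_i,\tilde d$;
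- the identities $\tilde g_i(x,p,z)\approx\tilde g_i(x,q,z)$, for all $i$ and all $p\approx q$ in $\Sigma$.

Every model of $\lambda(\mathcal L,b_1)$ satisfies
$$s_j(x,x,\bar w)\approx x\approx t_j(x,x,\bar w). \tag{5.3}$$

We merge the list by composition, following Padmanabhan's method for idempotent identities [17]. Define terms $P_j,Q_j$ in $\bar w$ and new variables $x_\eta$, $\eta\in\{0,1\}^j$, by
$$P_0=Q_0=x_\emptyset,\qquad P_j=s_j(P_{j-1}^0,P_{j-1}^1,\bar w),\qquad Q_j=t_j(Q_{j-1}^0,Q_{j-1}^1,\bar w).$$
Here a superscript $0$ or $1$ appends that digit to the index of every $x_\eta$. The $k$ identities
$$\lambda(\mathcal L,b_1),\qquad b_2(P_m)\approx Q_m,\qquad b_j\approx x\quad(3\le j\le k)$$
hold in $V$. Let $A$ be a model of them.

In the second identity, set every $x_\eta$ equal to $x$. By (5.3), we obtain $b_2\approx x$, and hence $P_m\approx Q_m$. Next fix $j$, and set $x_\eta$ equal to $x$ or $z$ according as the $j$-th digit of $\eta$ is $0$ or $1$. By (5.3), we obtain $s_j\approx t_j$.

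In particular, $A$ is prepared. Lemma 5.2(3) gives $b_1\approx x$, and (∗) gives $A\models\Gamma$. Since (G1) now holds in $A$, we have $\tilde g_i=g_i$ and $\tilde d=d$ there. For each $p\approx q$ in $\Sigma$, we conclude that in $A$
$$p=g_1(p,p,q)=g_1(p,q,q)=g_2(p,p,q)=\dots=g_n(p,q,q)=d(p,q,q)=q.$$
Thus $A\in V$. $\square$

### 5.4 Proof of Theorem C

A one-based Taylor variety is absorptive by Lemma 2.1(1), and it has $\rho\le1$. Conversely, an absorptive Taylor variety is congruence modular by Theorem B(1). If it is finitely based and $\rho\le1$, Theorem A gives $\mu=1$.

A locally finite Taylor variety is absorptive exactly when it has a Mal'cev term, by Theorem B(2) and Lemma 2.1(2). $\square$

## 6. Calculating the answer

### 6.1 Closed formulas

**Proposition 6.1.** *Let $V$ have finite signature $\sigma$.*

1. *If $V$ is idempotent, then $N(V)$ is a free $R$-module on $|\sigma|$ generators.*
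2. *If $\sigma$ has a constant $0$ and $V\models f(0,\dots,0)\approx0$ for all $f$, then $N(V)$ is a free $R$-module on $|\sigma|-1$ generators.*

*Proof.* Let $e$ be $x$ in case (1) and $0$ in case (2). Substitute $e$ for all variables of an identity and reduce both sides to $e$. This shows that the classes $[f(e,\dots,e),e]$ generate $N(V)$. In case (2) the class for $f=0$ is zero, and we omit it.

In the free $R$-module with basis $(u_f)_{f\in\sigma}$, put $D(v)=0$ for variables and
$$D(f(\bar t))=u_f+\sum_if_iD(t_i).$$
Then $D(t\theta)=D(t)+\sum_v(\partial_vt)D(v\theta)$. Hence $[p,q]\mapsto D(p)-D(q)$ respects (N1)–(N3).

This map sends our generators to $u_f$ in case (1), and to $u_f+(\sum_if_i-1)u_0$ in case (2). These images are linearly independent. $\square$

For example, let $V$ be a finitely based variety of loops in the signature $(\cdot,\backslash,/,1)$. The ring $R$ is a quotient of $\mathbb Z$, and it is nonzero exactly when $V$ contains a nontrivial abelian group. Loops have a Mal'cev term. So $\mu(V)=3$ if $V$ contains such a group, and $\mu(V)=1$ otherwise.

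The same calculation recovers the classical value $\mu=2$ for nontrivial finitely based varieties of groups in the signature $(\cdot,{}^{-1},1)$.

### 6.2 Finite algebras

**Proposition 6.2.** *If a finite algebra of finite signature generates a congruence modular variety $V$, then $R(V)$ and $N(V)$ are finite and can be computed from its tables.*

*Proof.* Compute the free algebra $E$ on $x,y$. Choose a term $t_e$ for each $e\in E$, with $t_x=x$ and $t_y=y$. There are finitely many *table identities*
$$f(t_{e_1},\dots,t_{e_k})\approx t_{f(\bar e)},$$
and they imply all identities of $V$ in $x,y$ without use of substitution.

*The ring.* A derivative $\partial_vp$ is unchanged when the variables other than $v$ are identified. So the derivatives of the table identities give a finite presentation of $R$.

With the operations $f(\bar r)=\sum_if_ir_i$, the set $R$ is an algebra in $V$. By (4.2), this algebra is generated by $0$ and $1$. Thus $|R|\le|E|$. We can therefore find $R$ by a finite search for the largest ring, of size at most $|E|$, generated by elements satisfying the presentation.

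*Reduction to two variables.* Define an $R$-module $N'$ by (N1)–(N3), using only terms in $x,y$. The natural map $N'\to N(V)$ has inverse $[p,q]\mapsto[\delta_p,\delta_q]$.

The only point to check is that this inverse respects (N3). That is, for unary terms $u_i(x)$, the class $[p(\bar u),q(\bar u)]$ in $N'$ must be independent of $\bar u$. Change one $u_i$ at a time. The identities before and after the change are both instances of the two-variable identity with $y$ in that place, so their classes agree.

*A finite presentation.* Define $N''$ like $N'$, but omit (N3). Take a formal generator $\tau(f,\bar e)$ for each table identity, and put
$$\ell(x)=\ell(y)=0,\qquad\ell(f(\bar p))=\sum_if_i\,\ell(p_i)+\tau(f,\bar e),$$
where $e_i$ is the value of $p_i$ in $E$. Then $N''$ is presented by these generators and the finitely many relations $\ell(t_e)=0$. The two mutually inverse maps send $[p,q]$ to $\ell(p)-\ell(q)$, and $\tau(f,\bar e)$ to the class of its table identity.

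To obtain $N'$, we impose $[p\theta,q\theta]=[p,q]$. For fixed $\theta$, the difference of the two sides respects (N1) and (N2), so it suffices to use table identities $p\approx q$. By (4.1) and the defining relations of $R$, the element $[p\theta,q\theta]$ of $N''$ depends only on the values of $x\theta,y\theta$ in $E$. So finitely many substitutions suffice.

We have an explicit finite presentation of $N(V)$ over a known finite ring. $\square$

*Proof of Corollary D.* Baker's theorem [1] says that a finite algebra of finite signature in a congruence distributive variety is finitely based.

(1) If $V$ is one-based, it has a Mal'cev term by Theorem C. Conversely, a Mal'cev term makes the congruence lattices modular, and modular meet-semidistributive lattices are distributive. So $V$ is finitely based, $\rho=0$ and $\varepsilon=1$. Theorem A gives $\mu=1$.

(2) Here $V$ is finitely based and $\rho=0$, while $\varepsilon=2$ by Theorem B(2).

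(3) By Theorem B(2) and Lemma 2.1(2), $\varepsilon=1$ exactly when $A$ has a Mal'cev term. This is decided by listing the ternary term operations of $A$. Proposition 6.2 computes $\rho$, and Theorem A gives $\mu$. $\square$

### 6.3 The hypotheses are needed

Theorem A fails for general Taylor varieties, by an arbitrarily large amount. Let $V_n$ be the variety of semilattices with constants $a_1,b_1,\dots,a_n,b_n$ and laws $a_i\approx b_i$.

The semilattice laws force both coefficients of $\wedge$ in $R$ to equal an element $r$ with $2r=1$ and $r^2=r$. Hence $R=0$ and $\rho(V_n)=0$.

Let $B_i$ be the three-element semilattice $\{0,a,b\}$ with $a\wedge b=0$. Interpret $a_i$ as $a$, $b_i$ as $b$, and every other constant as $0$. The two sides of an identity of $V_n$ involve constants with the same set of indices. The identity can fail in $B_i$ only if that set is $\{i\}$. A basis must exclude every $B_i$, so $\mu(V_n)\ge n$.

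The Taylor hypothesis is needed in Theorem B, as the law $xy\approx x$ shows. It is needed in Theorem C because semigroups are one-based but not absorptive. Finally, the single law for lattices shows that local finiteness is needed in Theorem B(2).
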